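\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\LCA}{\operatorname{LCA}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cX}{\mathcal X}
\newcommand{\tr}{\mathsf T}
\numberwithin{equation}{section}
\title[An Elementary Proof of the Quadratic Ancestor Inequality]{An Elementary Proof of the Quadratic Ancestor Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a short, self-contained proof of Cai's quadratic ancestor inequality for weighted spanning trees, in its full matrix form.
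The theory of completely log-concave polynomials used in the original proof is replaced by one induction on the number of independent two-valued random vectors.
\end{abstract}
\maketitle

\section{Introduction}

Fix a finite connected undirected graph $G=(V,E)$, a root $r\in V$, and a conductance $c_e>0$ for each edge $e$.
Sample a spanning tree $T$ of $G$ with
\begin{equation}\label{eq:tree-law}
 \PP(T=t)\ \propto\ w(t):=\prod_{e\in t}c_e.
\end{equation}
The path in $T$ from $x$ to $r$, endpoints included, is denoted by $\gamma_x$.
The lowest common ancestor $\LCA_T(x,y)$ is the vertex at which $\gamma_x$ and $\gamma_y$ merge.
Given $B\subseteq V\setminus\{r\}$, set
\[
 H_B(x)=\PP(\gamma_x\cap B\ne\varnothing),\qquad
 a_B(x,y)=\PP(\LCA_T(x,y)\in B).
\]
For $S\subseteq E$, let $S\setminus B$ be the graph obtained from $(V,S)$ by deleting the vertices of $B$.
For $x,y$ in $U_B:=V\setminus(B\cup\{r\})$, set
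\[
 J_B(x,y)=\PP(x,y,r\text{ lie in three distinct components of }T\setminus B),
\]
so that $J_B(x,x)=0$. In matrix expressions, $H_B$ and $J_B$ are indexed by $U_B$.

We give a new proof of the following theorem of Cai~\cite[Theorem~1.1]{Cai}.

\begin{theorem}[Quadratic ancestor inequality]\label{thm:main}
The matrix $H_BH_B^{\tr}-J_B$ is positive semidefinite.
Moreover, every $f:V\to[0,\infty)$ satisfies
\begin{equation}\label{eq:ancestor}
 \sum_{x,y\in V}f(x)f(y)a_B(x,y)\le\Bigl(\sum_{x\in V}f(x)H_B(x)\Bigr)^2,
\end{equation}
and every pair $x,y\in V$ satisfies
\begin{equation}\label{eq:pointwise}
 a_B(x,y)\le2H_B(x)H_B(y).
\end{equation}
Thus $\PP(\LCA_T(X,Y)\in B)\le\PP(\gamma_X\cap B\ne\varnothing)^2$ for i.i.d.\ vertices $X,Y$ sampled independently of $T$.
\end{theorem}

Cai deduces from Theorem~\ref{thm:main} that the mean tree distance between two independent uniform vertices of an $n$-vertex transitive graph is at least $\sqrt n-1$, which answers a question of Benjamini--Kozma~\cite{BK}.
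He also deduces the lower bound $3/2$ for the growth exponent of loop-erased random walk on $\mathbb Z^3$.
We do not repeat these deductions.

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{Cai}, which rests on results of Anari--Liu--Oveis Gharan--Vinzant~\cite{ALOV} and Br\"and\'en--Huh~\cite{BH}.
It uses the complete log-concavity of the homogenized independent-set polynomial of a matroid, which is the theorem behind Mason's conjecture.
It also uses the same property for the basis polynomial, and its preservation under products, derivatives and linear substitutions.

Our proof invokes none of these results.
We attach two vectors to each edge, choose one of them at random, and study an exponential moment of the rank of the chosen vectors.
The edges are independent, so we can condition on them one at a time.
The two conditional quadratic forms are bounded by multiples of the \emph{same} square, and hence so is their average.
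The spanning tree enters only at the end, as a limit.

The ingredients have the following origins.
The averaging step is the quadratic case of the argument in~\cite[Lemma~3.3]{ALOV}.
The exponential weight on the rank is the Potts weight used by Br\"and\'en--Huh~\cite{BHP}, and our base case is the parallel-class computation in~\cite[Lemma~4]{BHP} and~\cite[Lemma~4.2]{ALOV}.
Our vectors represent graphic, free and dual graphic matroids, a combination taken from~\cite[Proposition~2.2]{Cai}.
We also follow~\cite{Cai} in passing from the matrix inequality to \eqref{eq:ancestor} and \eqref{eq:pointwise}.
Our contribution is to isolate a statement, Proposition~\ref{prop:rank}, that implies the theorem and has a direct proof of a few lines.
See also~\cite{CP} for another linear-algebraic approach to matroid inequalities, and~\cite{CCLW} for a treatment of sums over bipartitions of a matroid by Lorentzian polynomials.

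\smallskip
\paragraph{\textbf{Organization of the paper}}
Section~\ref{sec:rank} contains the inequality for random vectors, and Section~\ref{sec:proof} derives Theorem~\ref{thm:main} from it.

\smallskip
\paragraph{\textbf{Statement on the use of AI}}
The proof and the text of this note were produced by an AI system, starting from~\cite{Cai}.

\section{A reverse Cauchy--Schwarz inequality}\label{sec:rank}

We write $\delta_u$ for the indicator function of a point $u$, and $\rk$ for the dimension of the span of a list of vectors.
The first lemma is standard; cf.~\cite[Lemma~3]{BHP}.

\begin{lemma}\label{lem:square}
Let $K$ be a real symmetric matrix with positive diagonal, indexed by a finite set $\cX$.
Suppose that some linear form $\ell$ satisfies $f^{\tr}Kf\le\ell(f)^2$ for all $f\in\RR^{\cX}$. Then
\begin{equation}\label{eq:reverse}
 K(u,u)\,f^{\tr}Kf\le\bigl((Kf)(u)\bigr)^2
 \qquad\text{for all }u\in\cX,\ f\in\RR^{\cX}.
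\end{equation}
\end{lemma}

\begin{proof}
Since $\ell(\delta_u)^2\ge K(u,u)>0$, there is $t\in\RR$ with $\ell(f+t\delta_u)=0$.
For this $t$, the hypothesis gives $K(u,u)t^2+2(Kf)(u)t+f^{\tr}Kf\le0$.
This quadratic in $t$ has positive leading coefficient, so its discriminant is nonnegative.
\end{proof}

\begin{proposition}\label{prop:rank}
Let $\cX$ be a finite subset of a real vector space, and let $\xi_1,\dots,\xi_m$ be independent random elements of $\cX$, each taking at most two values.
For every $\lambda\ge1$, the matrix
\begin{equation}\label{eq:K}
 K(u,v)=\EE\,\lambda^{\rk(\xi_1,\dots,\xi_m,u,v)},\qquad u,v\in\cX,
\end{equation}
satisfies \eqref{eq:reverse}.
\end{proposition}

\begin{proof}
We use induction on the number of nonconstant $\xi_i$.
By Lemma~\ref{lem:square}, it suffices at each stage to bound $f^{\tr}Kf$ by the square of a linear form.

Suppose that all $\xi_i$ are constant, with span $W$ of dimension $d$.
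Put $g(u)=1$ for $u\in W$ and $g(u)=\lambda$ otherwise.
Divide $\cX\setminus W$ into classes $P$ according to the subspace $W+\RR u$.
Then $K(u,v)=\lambda^dg(u)g(v)$, except that the entry is $\lambda^{d+1}$ instead of $\lambda^{d+2}$ when $u,v$ lie in the same class. Hence
\[
 \lambda^{-d}f^{\tr}Kf
 =(g^{\tr}f)^2-(\lambda^2-\lambda)\sum_P\Bigl(\sum_{u\in P}f(u)\Bigr)^2
 \le(g^{\tr}f)^2.
\]

Otherwise, say that $\xi_m$ equals $\alpha$ with probability $p\in(0,1)$ and $\beta\ne\alpha$ with probability $1-p$.
Let $K_\alpha$ and $K_\beta$ be the matrices \eqref{eq:K} with $\xi_m$ replaced by the constants $\alpha$ and $\beta$.
By independence, $K=pK_\alpha+(1-p)K_\beta$.
Row $\beta$ of $K_\alpha$ equals row $\alpha$ of $K_\beta$:
\begin{equation}\label{eq:common-row}
 K_\alpha(\beta,v)=\EE\,\lambda^{\rk(\xi_1,\dots,\xi_{m-1},\alpha,\beta,v)}=K_\beta(\alpha,v).
\end{equation}
We may therefore put $\ell(f)=(K_\alpha f)(\beta)=(K_\beta f)(\alpha)$.
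The induction hypothesis, for $K_\alpha$ at $u=\beta$ and for $K_\beta$ at $u=\alpha$, gives
\[
 f^{\tr}Kf\le\Bigl(\frac{p}{K_\alpha(\beta,\beta)}+\frac{1-p}{K_\beta(\alpha,\alpha)}\Bigr)\ell(f)^2.
\]
The right side is the square of a linear form, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We apply Proposition~\ref{prop:rank} to bond percolation on $G$.
Orient each edge $e$ from $e^-$ to $e^+$, and let $E_B$ be the set of edges with an endpoint in $B$.
Let $\Gamma\subseteq\RR^E$ be the space of gradients $e\mapsto\varphi(e^+)-\varphi(e^-)$ of functions $\varphi:V\to\RR$.
In the space
\[
 \RR^{V\setminus B}\oplus\RR^{E_B}\oplus(\RR^E/\Gamma),
\]
define, for $x\in U_B$ and $e\in E$,
\[
 v_x=\delta_x-\delta_r\in\RR^{V\setminus B},\qquad
 \alpha_e=\begin{cases}
 \delta_{e^+}-\delta_{e^-}\in\RR^{V\setminus B},&e\notin E_B,\\
 \delta_e\in\RR^{E_B},&e\in E_B,
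 \end{cases}
\]
and let $\beta_e$ be the class of $\delta_e$ in $\RR^E/\Gamma$.
We need two familiar facts.
\begin{enumerate}
\item[(i)] The vectors $\delta_{e^+}-\delta_{e^-}$ of the edges of a multigraph are linearly independent if and only if it has no cycle.
Indeed, a cycle gives a vanishing signed sum.
In a forest, the support of a nontrivial linear combination has a leaf, and the combination is nonzero there.
\item[(ii)] For $S\subseteq E$, the vectors $(\beta_e)_{e\notin S}$ are linearly independent if and only if $(V,S)$ is connected.
Indeed, a nontrivial relation among them is a nonzero gradient that vanishes on $S$.
As $G$ is connected, one exists exactly when some nonconstant $\varphi$ is constant on each component of $(V,S)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The matrix inequality.}
Fix $\varepsilon>0$, and let $S$ contain each edge $e$ independently with probability $\varepsilon c_e/(1+\varepsilon c_e)$.
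Put $\xi_e=\alpha_e$ if $e\in S$ and $\xi_e=\beta_e$ otherwise.
Write $\xi$ for the list of these $m=|E|$ vectors.
For $x,y\in U_B$, let $A$, $A_x$ and $A_{xy}$ be the events that the lists $\xi$, $(\xi,v_x)$ and $(\xi,v_x,v_y)$, respectively, are linearly independent.
Each vector lies in one of the three summands, so linear independence can be checked in each summand separately.
It is automatic in the second.
Regarding $v_x$ as the vector of an extra edge from $r$ to $x$, we obtain from (i) and (ii) that
\begin{align*}
 A&=\{(V,S)\text{ is connected and }S\setminus B\text{ has no cycle}\},\\
 A_x&=A\cap\{x,r\text{ lie in distinct components of }S\setminus B\},\\
 A_{xy}&=A\cap\{x,y,r\text{ lie in three distinct components of }S\setminus B\}.
\end{align*}
In particular, $\PP(A)>0$ and $A_{xx}=\varnothing$.

Let $\cX$ consist of $0$ and all the vectors $v_x,\alpha_e,\beta_e$, and define $K$ by \eqref{eq:K}.
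The rank of a list is at most its length, with equality exactly when the list is linearly independent.
Hence, as $\lambda\to\infty$,
\[
 \frac{K(0,0)}{\lambda^m}\to\PP(A),\qquad
 \frac{K(0,v_x)}{\lambda^{m+1}}\to\PP(A_x),\qquad
 \frac{K(v_x,v_y)}{\lambda^{m+2}}\to\PP(A_{xy}).
\]
Given any $f:U_B\to\RR$, apply Proposition~\ref{prop:rank} with $u=0$ to the function $\sum_xf(x)\delta_{v_x}$ on $\cX$.
Dividing by $\lambda^{2m+2}\,\PP(A)^2$ and letting $\lambda\to\infty$ gives
\begin{equation}\label{eq:conditioned}
 \sum_{x,y\in U_B}f(x)f(y)\PP(A_{xy}\mid A)
 \le\Bigl(\sum_{x\in U_B}f(x)\PP(A_x\mid A)\Bigr)^2.
\end{equation}

Now $\PP(S=s)$ is proportional to $\varepsilon^{|s|}w(s)$, and the configurations in $A$ with the fewest edges are exactly the spanning trees of $G$.
As $\varepsilon\downarrow0$, the law of $S$ given $A$ therefore tends to \eqref{eq:tree-law}.
Deleting $B$ separates $x$ from $r$ in $T$ exactly when $\gamma_x$ meets $B$.
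So \eqref{eq:conditioned} becomes $f^{\tr}J_Bf\le(H_B^{\tr}f)^2$ in the limit, which proves the first assertion.

\emph{The ancestor bounds.}
Let $D$ be the matrix $H_BH_B^{\tr}-J_B$, extended by zero to $V\times V$.
It is positive semidefinite, and $D(x,x)\le H_B(x)^2$.
We claim that
\begin{equation}\label{eq:compare}
 a_B(x,y)\le H_B(x)H_B(y)-D(x,y)\qquad\text{for all }x,y\in V.
\end{equation}
The vertex $\LCA_T(x,y)$ lies on all three tree paths joining two of $x,y,r$.
For $x,y\in U_B$ this gives $a_B(x,y)\le J_B(x,y)$, which is \eqref{eq:compare}.
In the remaining cases $D(x,y)=0$ and one of $H_B(x),H_B(y)$ is $0$ or $1$, so
$a_B(x,y)\le\min\{H_B(x),H_B(y)\}=H_B(x)H_B(y)$.

Summing \eqref{eq:compare} against $f(x)f(y)\ge0$ and using $f^{\tr}Df\ge0$ proves \eqref{eq:ancestor}.
Combining \eqref{eq:compare} with $|D(x,y)|\le\sqrt{D(x,x)D(y,y)}\le H_B(x)H_B(y)$ proves \eqref{eq:pointwise}.
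The last assertion is \eqref{eq:ancestor} with $f$ the law of $X$.
\end{proof}

\begin{remark}
Only the entries of $K$ indexed by $0$ and the $v_x$ appear in \eqref{eq:conditioned}.
The indices $\alpha_e$ and $\beta_e$ are kept because they supply the common row \eqref{eq:common-row}.
Likewise, $\lambda$ is kept finite during the induction so that all entries are positive and no degenerate case arises.
\end{remark}

\end{document}
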